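# Critical Friction and Limiting Porosity of Cohesive Disc Packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a packing of identical rigid discs with random pores can carry a pressure $P$. The contacts have a cohesion force $F_C$, Coulomb friction $\mu$ and rolling friction. The pores are made by removing a fraction $q$ of the discs. Without cohesion there is a sharp threshold, $\mu_c=1/\sqrt3$. Below it, any $q>0$ destroys the strength of a large sample, whatever the arrangement of the discs and the rolling friction. Above it, the triangular packing carries every pressure at a positive pore concentration. Below the threshold, cohesion gives this packing a collapse pressure with $\ln(P/F_C)\asymp q^{-1}\ln(1/q)$. The stable excess porosity therefore vanishes like $\ln\ln(P/F_C)/\ln(P/F_C)$, more slowly than any power of $F_C/P$. For aligned ellipses of aspect ratio $a$ the threshold drops to $1/(\sqrt3\,a)$.

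## I. Introduction

A basic question of powder compaction is how much porosity survives a given pressure, and which property of the contacts is responsible. Kadau, Bartels, Brendel and Wolf [1] studied it in contact dynamics simulations of identical discs. They found that the ratio of cohesion to pressure governs the porosity. Coulomb friction alone also stabilized pores, weakly for discs with $\mu<1$ and more strongly for other shapes.

Later work added contact torques in three dimensions [2]. The porosity has been described by a power law in $F_C/P$ [3] and, at intermediate pressures, by a logarithmic consolidation law [4]. These laws rest on simulations and experiments. Limit analysis of a single pore in a Coulomb continuum also gives a power law [5].

The closest exact results for random pores have neither friction nor cohesion. Connelly, Rybnikov and Volkov [6] proved that an infinite triangular lattice with randomly deleted bonds supports no central forces of one sign; see [7] for the granular interpretation. Membranes with Poisson holes behave in the same way [8,9], whereas defects kept apart by a separation rule can leave a crystal jammed [10].

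Here we treat random pores with the full contact laws of [1]. We obtain the exact friction threshold, and matching upper and lower bounds for the logarithm of the collapse pressure. The results concern the stability limit of randomly diluted packings. They do not follow the motion of a ballistic deposit.

## II. Contact Model

### A. Cohesion, Coulomb friction and rolling friction

The discs have diameter 1. Let $e_1=(1,0),e_2,e_3$ be unit vectors with sum zero, and let $\nu_j$ be $e_j$ rotated by $90^\circ$. The sample is periodic, with periods $Le_1$ and $Le_2$ for an integer $L$.

A contact transmits a normal force $N$ (positive in compression), a tangential force $T$ and a torque $M$. As in [1], a contact at rest obeys
$$N\ge -F_C,\qquad |T|\le\mu(N+F_C),\qquad |M|\le\mu_r(N+F_C).\tag{1}$$
A *force network* satisfies (1) and balances force and torque on every disc. Its mean stress $\sigma$ is the sum over contacts of $f\otimes e$ per unit area. Here $e$ points from one centre to the other, and $f$ is the force of the first disc on the second.

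The packing *carries* the pressure $P$ if some force network has $\sigma=P\mathbb 1$. In that case rest is a solution of the equations of contact dynamics. Otherwise the packing must move. Let $P_{\max}$ be the supremum of the pressures carried.

We write $\varphi=\arctan\mu$. Positive constants $c,C$ may depend on $\mu$ and $\mu_r$, but not on $q,L,P,F_C$. The sign $\asymp$ means equality up to such constants. The closed disc of radius $r$ about $z$ is $B(z,r)$.

### B. Stress functions

On the triangular lattice we build networks from a discrete Airy function, in the spirit of the loop forces of [11]. Let $\Psi$ be affine on each lattice triangle, and not necessarily continuous. For a directed bond, let $[\Psi]$ be the affine function on its left minus the one on its right. Take $\nabla[\Psi]$, rotated by $-90^\circ$, as the contact force. Take the value of $[\Psi]$ at the contact point as the torque.

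The moment of this contact about a point $x$ is then $[\Psi](x)$. The jumps around a site add up to zero, so every disc is balanced. Where $\Psi$ is continuous and convex, the forces are normal and compressive.

If $\Psi-\frac12x\cdot Hx$ is periodic, then $\sigma$ is $H$ rotated by $90^\circ$. Indeed, the gradient on a triangle is $H$ times its centroid, plus a periodic term. The periodic term drops out of $\sigma$ because the three normals of a triangle add up to zero. The rest follows from $\sum_j\nu_j\otimes\nu_j=\frac32\mathbb 1$.

## III. Results

### A. Initial configuration

Each disc of a given packing is removed independently with probability $q$, leaving a *vacancy*. Unless stated otherwise, the packing is the triangular one, whose porosity is thereby raised by $q\pi/\sqrt{12}$. Removing discs cannot increase $P_{\max}$. "With high probability" (w.h.p.) refers to $L\to\infty$.

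A large sample contains clusters of defects of all sizes. We sort them by a standard hierarchy [12]. Let $\rho_0$ be large and put $\rho_{k+1}=\rho_k^{3/2}$.

Suppose that finite random sets $\mathcal A_k$ of defects are given. For every unit disc $D$, assume that $\mathcal A_k\cap D$ is determined by the vacancies within $\rho_k/3$ of its centre, and is nonempty with probability at most $\rho_k^{-8}/2$. Put $\mathcal B_0=\mathcal A_0$. Call $x\in\mathcal B_k$ *isolated* if no $y\in\mathcal B_k$ has $\rho_k<|x-y|\le\rho_{k+1}/10$. Let $\mathcal B_{k+1}$ consist of $\mathcal A_{k+1}$ and the non-isolated points of $\mathcal B_k$.

**Lemma 1.** *W.h.p. $\mathcal B_{k_L}=\emptyset$, where $L^{1/3}\le\rho_{k_L}<L^{1/2}$. At each level $k$ there are "centres", more than $\rho_{k+1}/10$ apart, with the following property. Every point of $\mathcal B_k$ either lies within $\rho_k$ of a centre, or belongs to $\mathcal B_{k+1}$ and is farther than $\rho_{k+1}/10$ from all centres.*

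*Proof.* Let $w_k$ be the supremum of the probability that $\mathcal B_k$ meets a given unit disc. By induction, this event depends only on the vacancies within $\rho_k/3$ of the centre. A non-isolated point requires two independent such events, so
$$w_{k+1}\le\rho_{k+1}^{-8}/2+\rho_{k+1}^2w_k^2.$$
Hence $w_k\le\rho_k^{-8}$, and a union bound gives the first claim. As centres take a maximal set of isolated points with mutual distances above $\rho_k$. ∎

### B. Influence of the contact properties

Let $\mu_c=1/\sqrt3$.

**Theorem 1 (cohesion).** *Let $0<\mu<\mu_c$, $\mu_r>0$ and $F_C>0$. For all sufficiently small $q>0$, w.h.p.*
$$\frac cq\ln\frac1q\;\le\;\ln\frac{P_{\max}}{F_C}\;\le\;\frac Cq\ln\frac1q.\tag{2}$$
*The upper bound also holds if $\mu$ or $\mu_r$ vanishes.*

Let $q_c$ be the supremum of the concentrations at which $P$ is carried w.h.p. Inverting (2) gives
$$q_c\asymp\frac{\ln\ln(P/F_C)}{\ln(P/F_C)}\qquad(P/F_C\to\infty).\tag{3}$$

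**Theorem 2 (friction alone).** *Let $F_C=0$ and $0\le\mu_r<\infty$.*

*(a) If $\mu<\mu_c$ and $q>0$, then w.h.p. the only force network is zero. This holds uniformly over all initial packings of identical discs, ordered or not.*

*(b) If $\mu>\mu_c$ and $q\le c\,(\varphi-\pi/6)$, with an absolute constant $c$, then w.h.p. the diluted triangular packing carries every pressure. No contact torques are needed.*

Sections C and D prove the upper and lower bounds in (2). Section E proves Theorem 2.

### C. Collapse of the pores

A rare cluster of vacancies can bear only forces comparable to $F_C$. We bound how fast the forces can grow with the distance from it. Such clusters resemble the critical droplets of bootstrap percolation [13].

Add $F_C$ to the normal force on every bond of the full lattice, including the bonds at vacancies. This preserves balance. The result is a cohesionless network with normal forces $s\ge0$, and $s=F_C$ on every bond at a vacancy.

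Fix a lattice direction $e$, and orient each bond so that it points within $60^\circ$ of $e$. The $e$-component $J$ of its force satisfies
$$\kappa s\le J\le s,\qquad\kappa=\tfrac12(1-\sqrt3\,\mu)>0.\tag{4}$$
By force balance, $J$ is a conserved current.

**Lemma 2.** *Let $I$ be an interval of a row that contains a vacancy. Let $D(I)$ be the sum of $s$ over the bonds from $I$ to the row below. Then every row bond with an end in $I$ has $s\le C(D(I)+F_C)$. The same bound holds for the sum over the bonds from $I$ to the row above.*

*Proof.* Take $e$ at $60^\circ$ to the row. Consider the sites to the right of the vacancy, up to a given site of $I$. Current enters them only from below and from the vacancy. It leaves upwards and through the last row bond. Apply (4), and treat the left part by reflection. ∎

Let $X_n$ be the hexagon of sites within $n$ steps of a given site. Let $S_n$ be the sum of $s$ over the bonds with an end in $X_n$. Say that step $n$ is *open* if each side of the ring $X_{n+1}\setminus X_n$ has a vacancy among its $n$ non-corner sites.

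**Lemma 3.** *If $X_1$ is vacant and steps $1,\dots,n-1$ are open, then $S_n\le C^nF_C$.*

*Proof.* Let $Z_i$ be the sum of $s$ over the bonds leaving $X_i$. Lemma 2 bounds each bond within the next ring by $C(Z_i+F_C)$. It bounds the sum over the outward bonds of the non-corner sites in the same way. At a corner, use (4) with $e$ pointing outwards. Thus $Z_{i+1}\le C(Z_i+F_C)$, and the claim follows by summation. ∎

At larger distances torque balance gives much slower growth.

**Lemma 4.** *There is a constant $\epsilon>0$ such that the following holds for large $n$. If $G\le n/10$, and any $G$ consecutive collinear sites of $X_{2n}$ include a vacancy, then*
$$S_{\lfloor(1+\epsilon)n\rfloor}\le CG\,(S_n+n^2F_C).\tag{5}$$

*Proof. Middle of a side.* Centre $X_n$ at the origin and number the rows so that its top row is row $n$. Let $K$ be a large integer, fixed below, and put $\epsilon=1/(200K)$. By averaging, choose a row $j_0\in[(1-2\epsilon)n,(1-\epsilon)n]$ whose sites in $X_n$ have bonds of total $s$ at most $CS_n/n$.

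For $j_0\le j\le(1+6\epsilon)n$, let $x_j\in\{0,\frac12\}$ be the abscissa of a contact point of row $j$. Put
$$w_j(x)=\lfloor n/3\rfloor-K(j-j_0)-|x-x_j|.$$
Let $I_j$ be the set of sites in row $j$ with $w_j>0$. It has at least $n/2$ sites, so it contains a vacancy. On a slanted bond $b$, the vertical force $f_b$ lies between $s_b/2$ and $2s_b$. Evaluating $w_j$ at contact points, define
$$E_j=\sum_{b\text{ above }I_j}w_j(b)f_b\ge0.$$

Write the torque balance of each half of $I_j$ about its outer contact point. Combine the two equations so that the tangential force at $x_j$ cancels. The vertical forces have lever arms $w_j(b)$. The remaining terms are contact torques, and horizontal forces with lever arm $\sqrt3/4$. Lemma 2 bounds them all, so
$$E_j\le\sum_{b\text{ below }I_j}w_j(b)f_b+C_1\big(D(I_j)+F_C\big),$$
with $C_1$ independent of $K$.

The bonds below $I_j$ are among those above $I_{j-1}$, and $w_{j-1}\ge w_j+K-\frac12$. For $K\ge2C_1+3$ we obtain
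$$E_j+D(I_j)\le E_{j-1}+C_1F_C.$$
Since $E_{j_0}\le CS_n$, summation gives $\sum_{j>j_0}D(I_j)\le C(S_n+nF_C)$.

For the row bonds, cut $I_j$ into intervals of $G$ to $2G$ sites and apply Lemma 2. It follows that the right side of (5) bounds the total $s$ in the patch $|x|\le n/5$, $n\le j\le(1+5\epsilon)n$. The same holds for the patches on the other five sides.

*Corners.* Take $e=e_1$ and $\Phi=x+(1-\epsilon)|y|/\sqrt3$. This function increases by at least $\epsilon/2$ along every oriented bond. For $|\arg z|\le60^\circ$ it lies between $1-\epsilon$ and $1$ times the lattice distance of $z=(x,y)$ from the origin.

Choose a cutoff $0\le\theta\le1$ with $|\nabla\theta|\le C/n$. Let it equal 1 on $\{|\arg z|\le32^\circ,\ |z|\ge n/2\}$ and vanish outside $\{|\arg z|\le35^\circ,\ |z|\ge n/4\}$. Put $\zeta=\theta\,((1+2\epsilon)n-\Phi)_+$. Conservation of $J$ gives
$$\sum_{z\to z'}J\,\big(\zeta(z)-\zeta(z')\big)=0.$$
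Bonds with $\theta=1$ at both ends contribute nonnegative terms. Such a term is at least $\kappa\epsilon s/2$ if the bond has an end in $X_{\lfloor(1+\epsilon)n\rfloor}$. Every other nonzero term is at most $Cs$ in size, and its bond touches $X_n$ or lies in one of the patches. Summing over the six corners proves (5). ∎

*Proof of the upper bound in (2).* Put $n_0=\lceil100q^{-1}\ln(1/q)\rceil$. Let $R\ge R_0=e^{C_2/q}$, with $C_2$ large. Call a site a *nucleus* if the hexagons around it satisfy three conditions:

1. $X_1$ is vacant.
2. All steps $n<n_0$ are open.
3. The hypothesis of Lemma 4 holds with $G=\lfloor n/10\rfloor$ for $n_0\le n\le\sqrt R$.

The third condition fails with probability at most $\sum_{n\ge n_0}Cn^2e^{-qn/11}\le\frac12$. All three are increasing events in the set of vacancies, so they are positively correlated by Harris' inequality [14]. A site is therefore a nucleus with probability at least
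$$\tfrac12q^7\prod_{n\ge1}(1-e^{-qn})^6\ge\tfrac12q^7e^{-\pi^2/q}.$$

Call a site *$R$-controlled* if there is a nucleus within $R$ steps of it, and any $\lceil\ln^3R\rceil$ consecutive collinear sites within $10R$ steps include a vacancy. There are $cR$ independent candidates for the nucleus. Control thus fails with probability at most
$$e^{-c\sqrt R}+CR^2e^{-q\ln^3R}\le e^{-\ln^2R}.$$

For a controlled site, apply Lemma 3 around the nucleus up to $n_0$. Then apply Lemma 4 at most $C\ln R$ times, with $G=\min(\lfloor n/10\rfloor,\lceil\ln^3R\rceil)$, until $n\ge R$. Since $n_0\le C\ln R\,\ln\ln R$, the bonds at the controlled site satisfy
$$s\le F_C\,Y(R),\qquad Y(R)=\exp(C\ln R\,\ln\ln R).\tag{6}$$

Let $R_i=2^iR_0\le L/100$, and let $u_i$ be the fraction of sites that are not $R_i$-controlled. By a union bound, the last $u_i$ vanishes w.h.p. Every force network then has
$$P\le CF_C\Big(Y(R_0)+\sum_iY(R_{i+1})u_i\Big).$$
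The expected terms are bounded by $Y(R_{i+1})e^{-\ln^2R_i}$. These numbers do not depend on $L$, and their sum is at most 1 for small $q$. Each fixed $u_i$ is an average of variables with finite range of dependence, so its variance tends to zero. Hence the sum is at most 2 w.h.p. Finally, $\ln Y(R_0)\le Cq^{-1}\ln(1/q)$. ∎

### D. Stabilization by cohesion

For the lower bound we construct a force network. Straight force chains avoid almost all vacancies. Around the places where they cannot, we lower the stress until cohesion suffices.

Write a symmetric matrix as $H=\frac23\sum_j\tau_j\,\nu_j\otimes\nu_j$. Put $\|H\|=\max_j|\tau_j|$ and $H_{\min}=\min_j\tau_j$. The identity has coordinates $(1,1,1)$. Let $\ell=c_0/q$, with $c_0$ a small absolute constant.

Consider the periodic honeycomb whose edges along $e_j$ have length $\lambda_j\le\ell$, where $\lambda=\min_j\lambda_j$ is large. The *window* of an edge is its $\lambda/8$-neighbourhood. It is *crowded* if it contains at least $\lambda/100$ vacancies. A window has at most $C\ell\lambda$ sites, so it is crowded with probability at most
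$$(Cq\ell)^{\lambda/100}\le e^{-\lambda/100}.\tag{7}$$

**Lemma 5.** *The vertices can be moved by at most $\lambda/8$ to lattice sites, keeping all edge directions, so that no edge with an uncrowded window meets a vacancy.*

*Proof.* We use the description of honeycombs by heights [15]. Let $A=\frac2{\sqrt3}\sum_j\lambda_je_j\otimes e_j$, and let $\Lambda$ be the lattice generated by the $\nu_j$. For $\xi\in\Lambda$ choose $g_\xi\in\frac{\sqrt3}2\mathbb Z$ within $\lambda/20$ of $\frac12\xi\cdot A\xi$. Put
$$U(x)=\max_{\xi\in\Lambda}(\xi\cdot x-g_\xi).$$

For the exact quadratic heights, the creases of $U$ form the given honeycomb, with cells centred at $A\xi$. The second difference of these heights over a rhombus with short diagonal $\nu_j$ is $\frac{\sqrt3}2\lambda_j$. Our choice changes it by at most $\lambda/5$, so the combinatorial type is unchanged. The vertices are the gradients of $g$ on the triangles of $\Lambda$. They move by at most $\lambda/8$. They are lattice sites because their $\nu_j$-components lie in $\frac{\sqrt3}2\mathbb Z$.

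The edge between cells $\xi$ and $\xi+\nu_j$ lies on the line $\nu_j\cdot x=g_{\xi+\nu_j}-g_\xi$. Each vacancy in its window forbids one value of this difference. Choose the heights one after another. Each has at least $\lambda/10$ possible values, and its uncrowded windows forbid fewer than $6\lambda/100$. ∎

The coordinates of $A^{-1}$ are $\sqrt3\lambda_j/(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1)$. To fit the periodic cell, round them to multiples of $2\sqrt3/L$. Then $A^{-1}Le_i\in2\Lambda$, so the heights can be chosen with $U-\frac12x\cdot A^{-1}x$ periodic. The resulting change in $\lambda_j$ vanishes as $L\to\infty$, and we suppress it in the notation. On cell $\xi$,
$$U-\tfrac12x\cdot A^{-1}x=-\tfrac12(x-A\xi)\cdot A^{-1}(x-A\xi)+\text{a constant of size }O(\lambda).\tag{8}$$

Put $m=\ell^{2/3}$ and $\beta=m/\ell$. We use four honeycombs. Number 0 has sides $(\ell,\ell,\ell)$. Numbers 1, 2, 3 have sides $(\ell,m,m)$ and its cyclic permutations.

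Rescale their functions $U_i$ so that the Hessians of the quadratic parts $Q_i$ have coordinates $(1,1,1)$, $(1,\beta,\beta)$, and so on. The chains of $U_0$ then carry the force $\sqrt3\,\ell$. By (8), $U_i-Q_i$ and its gradient are $O(\ell^2)$.

Apply Lemma 1 with $\rho_0=e^{m/1000}$. Choose $k_*$ with $\ell/1500\le\ln\rho_{k_*}\le\ell/1000$. Let $\mathcal A_0$ be the midpoints of the crowded windows of honeycombs 1–3, and $\mathcal A_{k_*}$ those of honeycomb 0. Let the other $\mathcal A_k$ be empty. The assumptions hold by (7). Finally put $p_0=F_C/(\sqrt3\,\ell)$.

**Lemma 6.** *Let $p_0\le P\le p_0e^{c\ell\ln\ell}$. W.h.p. there is a smooth $\psi$, with $\psi-P|x|^2/2$ periodic, whose Hessian $H$ satisfies*
$$H_{\min}\ge4\beta\|H\|,\qquad\|\nabla H\|\le\|H\|/\rho_0.$$
*Moreover, $H$ is isotropic within $\rho_0$ of $\mathcal A_0$, and $H=p_0\mathbb 1$ within $\rho_0$ of $\mathcal A_{k_*}$.*

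*Proof.* We first construct a shield, which is a smoothed form of the wheel move of [7]. Interpolate $|x|^2/2$ linearly on the triangular lattice, and raise the value at the origin by $\frac12$. The result is convex, has creases only along lattice lines, and is constant on the central hexagon. Average it over a Voronoi cell and smooth it with a radial kernel of radius $0.1$.

After rescaling and adding a constant, this gives a smooth function $\Theta$ whose Hessian has nonnegative coordinates. It equals $|x|^2/2$ for $|x|\ge1$ and is constant on some disc $B(0,r_*)$. Let $C_3=\sup\|\nabla^2\Theta\|\ge1$.

Suppose $H=p\mathbb 1$ on $B(0,r)$, and let $5C_3\beta\le b\le1$. Replace the term $p|x|^2/2$ of $\psi$ by
$$p\big[b|x|^2/2+(1-b)r^2\Theta(x/r)\big].\tag{9}$$
Nothing changes outside $B(0,r)$. Inside, the coordinates of $H$ lie between $bp$ and $C_3p$. Hence $H_{\min}\ge5\beta\|H\|$ and $\|\nabla H\|\le C\|H\|/(\beta r)$. On $B(0,r_*r)$ we now have $H=bp\mathbb 1$. Thus a fixed ratio of radii lowers the pressure by a power of $q$.

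We now descend through the levels, starting from $\psi=P|x|^2/2$ at level $k_L$. Put $\eta_k=C\sum_{j\ge k}1/\ln\rho_j$, so that $\eta_k\le C/m\le\beta$. At level $k$ we maintain
$$H_{\min}\ge(5\beta-\eta_k)\|H\|,\quad e^{-\eta_k}p_0\le\|H\|\le e^{\eta_k}P,\quad\|\nabla H\|\le\|H\|/\rho_k.\tag{10}$$
We also maintain that $H$ is isotropic within $\rho_k$ of $\mathcal B_k$, and equals $p_0\mathbb 1$ there if $k\ge k_*$.

To pass from $k+1$ to $k$, write $\rho=\rho_k$. Treat each centre as follows, taking it as the origin and writing $H_0=H(0)$.

1. Replace $\psi$ by its second-order Taylor polynomial on $B(0,\rho^{1.3}/2)$, using a cutoff supported in $B(0,\rho^{1.3})$. By (10) at level $k+1$, on this disc $H=H_0+O(\rho^{-0.2}\|H_0\|)$ and $\nabla H=O(\rho^{-1.5}\|H_0\|)$.

2. Put $p=\max(p_0,\|H_0\|/C_3)$, which is comparable to $\|H_0\|$. Add $\frac12\chi\,x\cdot(p\mathbb 1-H_0)x$. Here $\chi$ is a fixed smooth function of $\ln|x|/\ln\rho$ that falls from 1 at $|x|=\rho^{1.2}$ to 0 at $|x|=\rho^{1.25}$. The Hessian becomes $(1-\chi)H_0+\chi p\mathbb 1+O(\|H_0\|/\ln\rho)$. Its gradient is $O(\rho^{-1.2}\|H_0\|)$.

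3. If $k\ge k_*$ and $p>p_0$, apply (9) repeatedly between the radii $\rho^{1.2}$ and $\rho^{1.1}$. There is room for $c\ln\rho\ge c'\ell$ shields. Together they can lower the pressure by any factor up to $(5C_3\beta)^{-c'\ell}\ge e^{c''\ell\ln\ell}$. So we can reach exactly $p_0$. In this step $\|H\|\le C_3p=\|H_0\|$.

The discs modified at different centres are disjoint. Mixing with an isotropic matrix does not decrease $H_{\min}/\|H\|$. The stated errors therefore give (10) at level $k$, and Lemma 1 gives the assertion about $\mathcal B_k$.

If $H=p_0\mathbb 1$ throughout $B(0,\rho^{1.3})$, the three steps change nothing. The levels below $k_*$ therefore shrink the disc with $H=p_0\mathbb 1$ around a point of $\mathcal A_{k_*}$ by at most $\sum_{k<k_*}2\rho_k^{1.3}\le\rho_{k_*}/2$. Level 0 gives the lemma. ∎

*Proof of the lower bound in (2).* Decompose $H=\sum_{i=0}^3t_i\nabla^2Q_i$, where
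$$t_j=\frac{\tau_j-H_{\min}}{1-\beta}\quad(j=1,2,3),\qquad t_0=H_{\min}-\beta(t_1+t_2+t_3)\ge\beta\|H\|.$$
The $t_i$ are nonnegative Lipschitz functions of $H$. If $H$ is isotropic, then $t_1=t_2=t_3=0$.

For a cell $\Omega$ of honeycomb 0, let $x_\Omega$ be its centre and $\psi_\Omega$ the second-order Taylor polynomial of $\psi$ there. On $\Omega$ use the stress function
$$\Psi_\Omega=\psi_\Omega+\sum_{i=0}^3t_i(x_\Omega)(U_i-Q_i).$$
The quadratic terms cancel, so it is affine on each lattice triangle. Inside $\Omega$ it gives compressive normal forces.

Consider a bond between cells $\Omega$ and $\Omega'$. The crease of $\Psi_\Omega$ gives it a normal force of at least $\sqrt3\,\ell t_0\ge m\|H(x_\Omega)\|$. The mismatch $\Psi_{\Omega'}-\Psi_\Omega$ adds a force and a torque of size at most $C\ell^3\|H(x_\Omega)\|/\rho_0$, by Lemma 6. Since $\mu,\mu_r>0$ and $\rho_0=e^{m/1000}$, the cohesionless form of (1) holds on the full lattice for small $q$.

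Now subtract $p_0U_0$. This lowers some normal forces by $F_C$ and changes nothing else, so (1) holds. It remains to check that no force acts at a vacancy.

If the vacancy lies on honeycomb 0, it is within $2\ell$ of $\mathcal A_{k_*}$. On all adjacent cells, $\Psi_\Omega-p_0U_0$ is then one and the same affine function, so the forces vanish.

Otherwise it lies inside a cell $\Omega$, where only honeycombs 1–3 contribute. If one of them passes through it, then $x_\Omega$ is within $\rho_0$ of $\mathcal A_0$, and all three have weight zero.

The diluted packing therefore carries the pressure $P-p_0$. Taking $P=p_0e^{c\ell\ln\ell}$ completes the proof of Theorem 1. ∎

### E. Stabilization without cohesion

Two contacts of a disc are at least $60^\circ$ apart, so their friction cones are disjoint for $\mu<\mu_c$. We show that this makes every pore nearly convex. The growth argument for convex holes in [8] can then be adapted.

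*Proof of Theorem 2(a).* Let $\Gamma$ be the periodic plane graph of the contacts with $N>0$. Put $\delta=\pi/3-2\varphi>0$. The forces that a disc exerts on its neighbours have the same cyclic order as its edges. Consecutive forces are at least $\delta$ apart in angle. By force balance they are at most $\pi$ apart.

Follow a boundary walk $(x_i)$ of a face, keeping the face on the left. Let $f_i$ be the force of $x_i$ on $x_{i+1}$. Measure the edge directions continuously along the walk, and let $\alpha_i$ be the direction of $f_i$, within $\varphi$ of that of its edge. The forces $f_i$ and $-f_{i-1}$ are consecutive at $x_i$, at an angle $\pi-\theta_i$, where $\theta_i=\alpha_i-\alpha_{i-1}$. Hence $\theta_i\ge0$.

The *line of action* of a contact consists of the points about which its total moment vanishes. It passes within $\frac12+\mu_r$ of both centres. We claim that the projections of $x_i$ onto the lines of action of $f_{i-1}$ and $f_i$ are at most $C\theta_i$ apart.

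Only small $\theta_i$ needs proof. Project the force balance at $x_i$ onto the bisector of $f_i$ and $-f_{i-1}$. Each other force $f$ has a component of at least $|f|\sin(\delta/2)$ pointing away from the face. So the other forces have total magnitude at most $C\theta_i(|f_i|+|f_{i-1}|)$, and so do their moments about $x_i$. Force balance gives $|f_i|/|f_{i-1}|=1+O(\theta_i)$. Torque balance then shows that the signed distances of the two lines from $x_i$ differ by $O(\theta_i)$. Their directions differ by $\theta_i$, which proves the claim.

Let $u_k$ be the projection of $x_{k+1}-x_k$ onto the direction of $f_k$. Summing the claim gives
$$x_j-x_i=\sum_{k=i}^{j-1}u_k+O(1+\alpha_j-\alpha_i).\tag{11}$$

A boundary walk becomes a simple curve when pushed slightly into its face. If it is closed, its total turning is $\pm2\pi$, and hence $\sum\theta_i=2\pi$. The vectors $u_k$ are in angular order. By (11), inserting one vector of bounded length at its place in this order closes them into a convex polygon. The walk follows this polygon within a constant distance $C_4$.

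If the walk is infinite, it projects to a simple noncontractible curve on the torus, whose total turning is zero. All $\theta_i$ then vanish, and the walk follows a straight line within $C_4$.

In both cases, the left side of the walk agrees with a convex set except within $C_4$ of the boundary of that set. A face is the intersection of the left sides of its boundary walks. Therefore:

$(*)$ *A face that contains a set $D$ contains all points at depth more than $2C_4$ in the convex hull of $D$.*

Put $K=2C_4+3$. Call a point *empty* if no remaining centre lies within $K+1$ of it. The disc of radius $K$ about an empty point lies in a single face.

Divide the circle of radius $n$ about a point $z$ into arcs of length between $\sqrt n/2$ and $\sqrt n$. Suppose a face contains $B(z,n)$ and every arc has an empty point. The face then contains the discs of radius $K$ about these points. Their convex hull contains $B(z,n+K-1)$. By $(*)$, the face contains $B(z,n+1)$.

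It suffices to dilute in two independent rounds of probability $q/2$. Let $n_1=\lceil(\ln L)^{1/3}\rceil$. In the first round a given disc of radius $n_1+1$ is emptied with probability at least $(q/2)^{Cn_1^2}=L^{-o(1)}$. Thus w.h.p. some such disc is emptied. Call its centre $z$.

In the second round each arc offers $c\sqrt n$ independent chances of an empty point. The probability that some arc with $n_1\le n\le2L$ has none is at most $\sum_{n\ge n_1}C\sqrt n\,e^{-c(q)\sqrt n}$, which tends to zero. So w.h.p., for every force network, one face contains a whole period cell. Hence $\Gamma$ has no edges. ∎

For $\mu>\mu_c$ the friction cones of the slanted bonds overlap. All of them contain the vertical in their interior. This allows lines of thrust to bend in both directions and to close behind a pore.

**Lemma 7.** *Let $\varepsilon=(\varphi-\pi/6)/40>0$. Let $v(x,y)$ have a Lipschitz gradient, with $v-x^2/2$ periodic and $|v_{xy}|,|v_{yy}|\le\varepsilon v_{xx}$ almost everywhere. Suppose that $v$ is affine within distance 2 of each vacancy. Then there is a cohesionless force network without contact torques and with $\sigma=\mathrm{diag}(0,1)$.*

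*Proof.* Join the two triangles at each horizontal bond into a rhombus. On it, let $\Psi$ be the affine function whose value at the midpoint of each side is the mean of $v$ at the ends of that side. This is the finite element of [16]. It exists because the values at opposite midpoints have equal sums.

The function $\Psi$ is continuous at the contact points, so $M=0$. Horizontal bonds and bonds at vacancies carry nothing.

Consider a slanted bond with midpoint $z$. The centres of its two rhombi differ by $d=(\frac12,\pm\frac{\sqrt3}2)$. The jump $(G_x,G_y)$ of $\nabla\Psi$ is
$$G_x=\iint d\cdot\nabla v_x\big(z+(u,0)+td\big)\,du\,dt,\qquad G_y=\iint d\cdot\nabla v_y\big(z+(0,\sqrt3u)+td\big)\,du\,dt,$$
with $|u|,|t|\le\frac12$. Since $\varepsilon<1/30$, we have $d\cdot\nabla v_x\ge v_{xx}/4$, and so $|d\cdot\nabla v_y|\le8\varepsilon\,d\cdot\nabla v_x$.

The function $V(u)=v_x(z+(u,0))$ is nondecreasing, and
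$$V(u-\varepsilon|t|)\le v_x(z+(u,t))\le V(u+\varepsilon|t|).$$
Integrating first over $t$ gives
$$|G_y|\le8\varepsilon\,[V(0.3)-V(-0.3)],$$
$$G_x\ge\int_{-1/2}^{1/2}[V(u+0.2)-V(u-0.2)]\,du\ge0.4\,[V(0.3)-V(-0.3)].$$
The force is thus within an angle $20\varepsilon$ of the vertical. It is within $\pi/6+20\varepsilon<\varphi$ of the bond, as required. ∎

*Proof of Theorem 2(b).* Compress the plane by $(x,y)\mapsto(x,\varepsilon y)$. A unit disc now contains at most $C/\varepsilon$ sites. For $q\le c\varepsilon$, Lemma 1 applies with a large absolute $\rho_0$, with $\mathcal A_0$ the set of vacancies and all other $\mathcal A_k$ empty. In the new coordinates it suffices to achieve $|v_{xy}|,|v_{yy}|\le v_{xx}$.

Start from $v=x^2/2$ at level $k_L$. At level $k$ we maintain a periodic family of closed *unloaded zones* with these properties:

- Distinct zones are at least $\rho_k^{7/6}$ apart.
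- On each zone, $v$ and $\nabla v$ agree with an affine function and its gradient.
- For each $z\in\mathcal B_k$, some zone contains $B(z,\rho_k)$.
- Outside the zones, $|\nabla^2v-\mathrm{diag}(1,0)|\le\rho_k^{-1/7}$ almost everywhere.

These imply $|v_{xy}|,|v_{yy}|\le v_{xx}$. In particular, $v_x$ is nondecreasing in the directions $(1,\pm1)$.

To pass from $k+1$ to $k$, put $\rho=\rho_k$, $r=\rho^{7/6}$ and $R=\rho^{4/3}$. Take a centre as the origin. Let $\chi_r$ be a fixed smooth cutoff, scaled to equal 1 on $B(0,r/2)$ and 0 outside $B(0,r)$.

*Moving an old zone aside.* The disc $B(0,2R)$ meets at most one zone $W$. If no zone meets $B(0,3r)$, skip this step. Otherwise subtract the affine function of $W$ from $v$, so that $v_x=0$ on $W$.

If $v_x(6r,0)\le0\le v_x(-6r,0)$, monotonicity gives $v_x=0$ on $B(0,3r)$. That disc then lies in $W$, and this centre needs no treatment.

Otherwise, monotonicity shows that $v_x\ne0$ throughout $B((t,0),3r)$ for $t=12r$ or for $t=-12r$. Compose $v$ with the diffeomorphism $(x,y)\mapsto(x+t\chi_R,y)$, and replace $W$ by its preimage. Since $|v_x|\le CR$ on $B(0,R)$, the bound on the Hessian outside the zones worsens by only $O(r/R)$. Restore the affine function. Now no zone meets $B(0,3r)$.

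*Opening a new zone.* On $B(0,3r)$ write $v=x^2/2+\text{affine}+w$, where $w$ and $\nabla w$ vanish at the origin and $|\nabla^2w|\le C\rho^{-1/6}$. Replace $w$ by $(1-\chi_{2r})w$. Then replace $x^2/2$ by
$$\tfrac12\big(|x|-2\rho\chi_r\big)_+^2.$$
The gradient remains Lipschitz. The closure of $\{|x|<2\rho\chi_r\}$ is a new zone. It contains $B(0,2\rho)$ and lies in $B(0,r)$. Outside the zones,
$$|\nabla^2v-\mathrm{diag}(1,0)|\le C\big(\rho_{k+1}^{-1/7}+r/R+\rho/r\big)\le\rho^{-1/7}.$$

The changes at different centres have disjoint supports. Old zones move by at most $12r$, and new zones are at least $2r$ from all others. Together with Lemma 1, this gives all four properties at level $k$.

At level 0, Lemma 7 yields a network with uniaxial stress. Add the three networks obtained from the three row directions. The sum has isotropic stress, and it can be multiplied by any positive number. ∎

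### F. System size and particle shape

**Corollary 1.** *Let $F_C=0$ and $\mu<\mu_c$. W.h.p. the diluted triangular packing carries every pressure if $q\le c/\ln L$, and no load if $q\ge C/\ln L$.*

*Proof.* By monotonicity it suffices to take equality in each case. In the first, (7) shows that w.h.p. honeycomb 0 has no crowded window, so $U_0$ gives a force network. In the second, w.h.p. every site is $R$-controlled for $R=L/100$, and (6) gives $s=0$. ∎

Below the threshold, the stability of these pores without cohesion is therefore a finite-size effect that decays very slowly.

**Corollary 2.** *Stretch the triangular packing along its rows by a factor $a\ge1$, so that the particles become ellipses, and let $F_C=0$. If $\mu<1/(\sqrt3\,a)$ and $q>0$, then w.h.p. it carries no load. If $\mu>1/(\sqrt3\,a)$ and $q$ is small, then w.h.p. it carries every compressive load perpendicular to the rows.*

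*Proof.* The normals of the slanted contacts make the angle $\vartheta=\arctan(1/(\sqrt3\,a))$ with the vertical. Any three consecutive normals span at most $\pi-2\vartheta$.

For $\varphi<\vartheta$, projecting the forces onto the bisector of the outer two normals gives a conserved current $J\asymp s$. This is all that Lemmas 2 and 3 use. For an $R$-controlled site, all steps $n\le R$ around its nucleus are open, so Lemma 3 gives $s=0$. W.h.p. every site is controlled for $R=L/100$.

For $\varphi>\vartheta$, carry out the uniaxial construction of Section E with a sufficiently small $\varepsilon$. Apply the stretch to both positions and forces. This preserves force and torque balance. The forces stay within $20a\varepsilon$ of the vertical, and hence inside the friction cones. ∎

## IV. Summary

For packings with random vacancies, the effects of cohesion, friction and shape observed in [1] take a sharp form. Friction alone stabilizes a positive pore concentration in the triangular packing when $\mu>1/\sqrt3$. For $\mu<1/\sqrt3$ it does so in no packing of identical discs, and rolling friction does not move this threshold. Elongation of aligned particles lowers it.

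Below the threshold, the stable pore concentration is set by $F_C/P$ through the law (3). Two scales produce this law. Dangerous clusters of vacancies are a distance $e^{\Theta(1/q)}$ apart, and the stress around one can grow by a power of $1/q$ each time the distance doubles. A power law for the stability limit is therefore not a consequence of the contact laws and disorder alone.

The constants in (2), the borderline case $\mu=\mu_c$, and the porosity selected by the dynamics of a collapsing deposit are not determined here.
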